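\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage[letterpaper, left=2.5cm, right=2.5cm, top=2.5cm, bottom=2.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\begin{document}
\title{Asymptotic majority $3$-choosability of digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A digraph is \emph{majority $3$-choosable} if it can be colored from any lists of size three so that no vertex shares its color with more than half of its out-neighbors. Anholcer, Bosek, and Grytczuk conjectured that all digraphs have this property, and proved it with $2/3$ in place of $1/2$. We prove the conjecture asymptotically: every digraph can be colored from any lists of size three so that each vertex of out-degree $d$ shares its color with at most $d/2+23\sqrt{d}$ out-neighbors. Nothing is assumed about the in-degrees or the number of vertices. We also show that the coefficient $1/2$ is optimal, even for identical lists and arbitrarily large minimum out-degree. The upper bound comes from a theorem on lists with ranked colors, which also gives $d/m+46\sqrt{d}$ for lists of size $2m-1$. This answers asymptotically a question of Gir\~{a}o, Kittipassorn, and Popielarz.
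\end{abstract}

\maketitle

\section{Introduction}

All digraphs in this paper are finite, with no loops or parallel arcs; opposite arcs are allowed. We write $N^+(v)$ for the set of out-neighbors of a vertex $v$, and $d^+(v)$ for its size. A \emph{majority coloring} is a vertex coloring in which the color of each vertex $v$ occurs at most $\frac12d^+(v)$ times in $N^+(v)$. Kreutzer, Oum, Seymour, van der Zypen, and Wood \cite{Kreutzer} showed that four colors always suffice, and conjectured that three do. Their conjecture is known for digraphs of chromatic number at most six or maximum out-degree at most four \cite{ALSS}, and for random digraphs \cite{ACKK}. It is also known when the minimum out-degree is large compared with the logarithm of the number of vertices, or of the maximum in-degree \cite{Kreutzer}. A recent account, with progress on the fractional version, can be found in \cite{BM}.

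In the \emph{list} version, every vertex $v$ must take its color from a prescribed set $L(v)$. A digraph is \emph{majority $k$-choosable} if it has a majority coloring for every choice of lists of size $k$. Anholcer, Bosek, and Grytczuk \cite{ABG} gave each color $x\in L(v)$ a real \emph{rank} $r_v(x)$, which bounds the number of out-neighbors in color $x$ if $v$ receives that color. They proved that such a coloring exists whenever each list consists of four colors with total rank at least $2d^+(v)$. They deduced that all digraphs are majority $4$-choosable and that lists of size three give the bound $\frac23d^+(v)$, and they conjectured majority $3$-choosability. Gir\~{a}o, Kittipassorn, and Popielarz \cite{GKP} and Knox and \v{S}\'{a}mal \cite{KS} extended these bounds to longer lists: size $k$ gives $\frac2kd^+(v)$. This is tight for even $k$. For odd $k=2m-1$, it is asked in \cite{GKP} whether $\frac1md^+(v)$ can be achieved. To our knowledge, no coefficient below $2/3$ was known for three colors, even with identical lists and with the minimum out-degree exceeding an arbitrarily large constant.

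We reach the coefficient $1/m$ for every $m\ge2$, up to an additive error of order $\sqrt{d^+(v)}$ at each vertex $v$. In particular, $2/3$ drops to $1/2$ for lists of size three, and we show that it can drop no further. The exact conjectures remain open; we comment on the remaining gap in the last section.

\section{The results}

We state the main theorem in terms of the ranks introduced in \cite{ABG}. When the ranks in a list are equal, it requires total rank $(2-\frac1m)d^+(v)$ instead of $2d^+(v)$.

\begin{theorem}\label{main}
Let $m\ge2$ be an integer and let $D$ be a digraph. Suppose that every vertex $v$ has a list $L(v)$ of $2m-1$ colors, with real ranks $r_v(x)$ such that
\begin{equation}\label{ranks}\tag{$\ast$}
\sum_{x\in X}r_v(x)\ge d^+(v)\qquad\text{for every $m$-element set }X\subseteq L(v).
\end{equation}
Then $D$ has a coloring $c$ from these lists in which every vertex $v$ has at most
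\[
r_v(c(v))+46\sqrt{d^+(v)}
\]
out-neighbors in color $c(v)$. For $m=2$, the constant $46$ can be replaced by $23$.
\end{theorem}

The plan is to split the vertices into levels and color one level at a time. Whatever has happened on the earlier levels, each vertex will have $m$ colors that it can afford, provided that each of them later appears on at most a $1/m$ fraction of its remaining out-neighbors. Since those out-neighbors will also have $m$ colors to choose from, keeping to this fraction is a discrepancy problem. We solve it with the following theorem of Guo, Fang, and Lu \cite[Theorem 1.1]{GFL}, formerly the Koml\'{o}s conjecture. An elementary proof, with a larger constant, is given in \cite{KL}. Put $K=3\sqrt{2\pi}$.

\begin{theorem}[\cite{GFL}]\label{komlos}
For any vectors $b_1,\dots,b_n\in\mathbb{R}^N$ of Euclidean norm at most $1$, there are signs $\sigma_1,\dots,\sigma_n\in\{-1,1\}$ such that $\|\sum_i\sigma_ib_i\|_\infty\le K$.
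\end{theorem}

We need a version with more than two options. It follows by the standard method of rounding one binary digit at a time (see \cite{LSV} and \cite{DS}).

\begin{lemma}\label{rounding}
Let $U$ be a finite set and let $\Delta>0$. For each $u\in U$, let $A(u)$ be a nonempty finite set, and let $a_{u,x}\in\mathbb{R}^N$, $x\in A(u)$, be vectors at pairwise Euclidean distance at most $\Delta$. Then there are choices $c(u)\in A(u)$ such that
\[
\Bigl\|\sum_{u\in U}a_{u,c(u)}-\sum_{u\in U}\frac1{|A(u)|}\sum_{x\in A(u)}a_{u,x}\Bigr\|_\infty\le K\Delta.
\]
If every set $A(u)$ has two elements, the bound improves to $K\Delta/2$.
\end{lemma}

\begin{proof}
Let $p=(p_{u,x})$ consist of a probability distribution on each set $A(u)$, and put $F(p)=\sum_{u,x}p_{u,x}a_{u,x}$. Suppose that all entries of $p$ are multiples of $2^{-s}$, where $s\ge1$. For each $u$, the integers $2^sp_{u,x}$ have an even sum, so we can split the elements $x$ for which $2^sp_{u,x}$ is odd into pairs $(x,x')$. Apply Theorem~\ref{komlos} to the vectors $(a_{u,x}-a_{u,x'})/\Delta$, taken over all $u$ and all these pairs. If a pair receives the sign $\sigma$, add $\sigma2^{-s}$ to $p_{u,x}$ and subtract it from $p_{u,x'}$. Both entries were at least $2^{-s}$, so we still have probability distributions. All entries are now multiples of $2^{-(s-1)}$, and each coordinate of $F(p)$ has moved by at most $2^{-s}K\Delta$.

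After $s$ such steps, each distribution is concentrated on one element $c(u)$, and each coordinate has moved by at most $(1-2^{-s})K\Delta$ in total. For two-element sets we start from the uniform distributions, with $s=1$. In general, we apply the procedure to a sequence of dyadic distributions converging to the uniform ones. Some outcome $c$ occurs infinitely often, and passing to the limit shows that it satisfies the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin by weighting the vertices. Our weights are a damped version of the Perron--Frobenius weights used for this problem in \cite{GKP} and \cite{KS} (see also \cite{Alon}); here they determine the order of coloring. For every vertex $u$ put
\[
y_0(u)=1,\qquad y_{t+1}(u)=\sum_{v:\,v\to u}\frac{y_t(v)}{d^+(v)},\qquad y(u)=\sum_{t\ge0}\Bigl(\frac89\Bigr)^ty_t(u).
\]
The numbers $y_t(u)$ are nonnegative and $\sum_uy_t(u)$ does not increase with $t$, so the series converges. Moreover, $y(u)\ge1$ and
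\[
\sum_{v:\,v\to u}\frac{y(v)}{d^+(v)}=\frac98\bigl(y(u)-1\bigr).
\]
Call $h(u)=\lfloor\log_4y(u)\rfloor$ the \emph{level} of $u$, and let $V_j$ be the set of vertices of level $j$. Since $4^{h(v)}\le y(v)$ and $y(u)<4^{h(u)+1}$, we get
\begin{equation}\label{column}
\sum_{v:\,v\to u}\frac{4^{h(v)-j}}{d^+(v)}\le\frac92\qquad\text{for every }u\in V_j.
\end{equation}

We color the levels from the highest to the lowest. Suppose that all levels above $j$ have been colored, and let $u\in V_j$. Let $e_u$ be the number of out-neighbors of $u$ on levels above $j$, and let $e_u(x)$ be the number of those that have color $x$. Call a color $x\in L(u)$ \emph{admissible} if
\begin{equation}\label{admissible}
e_u(x)+\frac{d^+(u)-e_u}{m}\le r_u(x).
\end{equation}
If $X$ were a set of $m$ inadmissible colors, we would have
\[
\sum_{x\in X}r_u(x)<\sum_{x\in X}e_u(x)+d^+(u)-e_u\le d^+(u),
\]
contradicting (\ref{ranks}). Hence at most $m-1$ of the $2m-1$ colors are inadmissible, and we can fix a set $A(u)\subseteq L(u)$ of exactly $m$ admissible colors.

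Next we choose colors from the sets $A(u)$ for all $u\in V_j$ at once. Consider vectors whose coordinates are indexed by the pairs $(v,z)$ with $h(v)\ge j$, $d^+(v)>0$, and $z\in L(v)$. (If there are no such pairs, choose the colors arbitrarily.) For $u\in V_j$ and $x\in A(u)$ define
\[
a_{u,x}(v,z)=
\begin{cases}
2^{h(v)-j}/\sqrt{d^+(v)}&\text{if }v\to u\text{ and }z=x,\\
0&\text{otherwise.}
\end{cases}
\]
By (\ref{column}), we have $\|a_{u,x}\|_2^2\le9/2$. For $x\ne x'$, the vectors $a_{u,x}$ and $a_{u,x'}$ have disjoint supports, so their distance is at most $3$. Color $V_j$ with the choices $c(u)$ given by Lemma~\ref{rounding} for $\Delta=3$.

Write $d_j(v)=|N^+(v)\cap V_j|$, and let $n_j(v,z)$ be the number of vertices in $N^+(v)\cap V_j$ that received color $z$. At most $d_j(v)$ vertices $u$ of this set have $z\in A(u)$. Therefore the coordinate $(v,z)$ of the inequality in Lemma~\ref{rounding}, divided by $2^{h(v)-j}/\sqrt{d^+(v)}$, gives
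\begin{equation}\label{level}
n_j(v,z)\le\frac{d_j(v)}m+3K\,2^{j-h(v)}\sqrt{d^+(v)}.
\end{equation}
This holds for every $v$ with $h(v)\ge j$ and every $z\in L(v)$, trivially so if $d^+(v)=0$. In particular, it covers the vertices of $V_j$ itself, whichever colors they received.

When all levels have been colored, take any vertex $v$ and let $x=c(v)$. We have $\sum_{j\le h(v)}d_j(v)=d^+(v)-e_v$ and $\sum_{j\le h(v)}2^{j-h(v)}\le2$. By (\ref{level}) and (\ref{admissible}), the number of out-neighbors of $v$ in color $x$ is
\begin{align*}
e_v(x)+\sum_{j\le h(v)}n_j(v,x)
&\le e_v(x)+\frac{d^+(v)-e_v}m+6K\sqrt{d^+(v)}\\
&\le r_v(x)+6K\sqrt{d^+(v)}.
\end{align*}
Since $6K<46$, the first assertion follows. For $m=2$, the last part of Lemma~\ref{rounding} halves the error in (\ref{level}), and $3K<23$.
\end{proof}

Equal ranks give the two bounds announced in the abstract.

\begin{corollary}\label{three}
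Every digraph can be colored from any lists of size three so that each vertex $v$ shares its color with at most $\frac12d^+(v)+23\sqrt{d^+(v)}$ out-neighbors.
\end{corollary}

\begin{proof}
Use Theorem~\ref{main} with $m=2$ and all ranks at $v$ equal to $\frac12d^+(v)$.
\end{proof}

\begin{corollary}\label{odd}
For every $m\ge2$, every digraph can be colored from any lists of size $2m-1$ so that each vertex $v$ shares its color with at most $\frac1md^+(v)+46\sqrt{d^+(v)}$ out-neighbors.
\end{corollary}

\begin{proof}
The ranks $r_v(x)=\frac1md^+(v)$ satisfy (\ref{ranks}).
\end{proof}

The bound of Corollary~\ref{three} is below $\frac23d^+(v)$ only when $d^+(v)>138^2$. At the price of a larger coefficient, we can gain at all vertices of large out-degree while keeping the bound of \cite{ABG} at every vertex.

\begin{corollary}\label{both}
Every digraph can be colored from any lists of size three so that each vertex $v$ shares its color with at most
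\[
\min\Bigl\{\tfrac23d^+(v),\ \tfrac58d^+(v)+23\sqrt{d^+(v)}\Bigr\}
\]
out-neighbors.
\end{corollary}

\begin{proof}
Call $v$ \emph{large} if the second term of the minimum is less than the first, and \emph{small} otherwise. Starting from the set of large vertices, repeatedly delete a vertex that has less than $3/4$ of its out-neighbors in the current set. Let $W$ be the set, possibly empty, that remains. Color the digraph induced by $W$ using Corollary~\ref{three}. A vertex $v\in W$ has $d'\ge\frac34d^+(v)$ out-neighbors in $W$. However the other vertices are colored, it shares its color with at most
\[
\tfrac12d'+23\sqrt{d'}+\bigl(d^+(v)-d'\bigr)\le\tfrac58d^+(v)+23\sqrt{d^+(v)}
\]
out-neighbors, as required for a large vertex.

List the vertices outside $W$ as $v_1,\dots,v_n$, with the small vertices first and then the large ones in the order of deletion. Let $\lambda_i$ be the number of out-neighbors of $v_i$ among $v_{i+1},\dots,v_n$. If $v_i$ is large, then $\lambda_i<\frac34d^+(v_i)$. We color these vertices in two passes, which is the argument of \cite{ABG} run in this particular order.

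First, for $i=n,\dots,1$, we choose a pair of colors $S_i\subseteq L(v_i)$. For $x\in L(v_i)$, let $f_i(x)$ count the out-neighbors $v_j$ of $v_i$ with $j>i$ and $x\in S_j$. The three values of $f_i$ sum to at most $2\lambda_i$, so we can choose $S_i$ with $\sum_{x\in S_i}f_i(x)\le\frac43\lambda_i$.

Then, for $i=1,\dots,n$, we color $v_i$ from $S_i$. Let $g_i(x)$ count the out-neighbors of $v_i$ that already have color $x$. Exactly $d^+(v_i)-\lambda_i$ out-neighbors are colored at this point, so some $x\in S_i$ satisfies
\[
f_i(x)+g_i(x)\le\tfrac12\bigl(\tfrac43\lambda_i+d^+(v_i)-\lambda_i\bigr)=\tfrac12d^+(v_i)+\tfrac16\lambda_i.
\]
Give this color to $v_i$. In the final coloring, at most $f_i(x)+g_i(x)$ of its out-neighbors have color $x$. This number is always at most $\frac23d^+(v_i)$, and it is at most $\frac58d^+(v_i)$ if $v_i$ is large.
\end{proof}

It remains to show that the coefficient $1/2$ in Corollary~\ref{three} is optimal. A random coloring might suggest $1/3$, and small examples do not rule this out, since the error term absorbs them. We need examples in which all out-degrees are large.

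\begin{theorem}\label{lower}
For every $s\ge1$ there is a digraph with all out-degrees equal to $2s$ such that, in every $3$-coloring, some vertex shares its color with at least $s$ out-neighbors.
\end{theorem}

\begin{proof}
We first build digraphs $H_s$, with all out-degrees equal to $s$, such that in every $2$-coloring some vertex shares its color with all its out-neighbors. This is a version of Thomassen's construction of digraphs without even cycles \cite{Thomassen}. Let $H_0$ be a single vertex. To obtain $H_{s+1}$ from $H_s$, add for each vertex $v$ of $H_s$ a new vertex $v'$ and a set $Z_v$ of $s+1$ further new vertices. Add the arc $v\to v'$, all arcs from $v'$ to $Z_v$, and all arcs from $Z_v$ to $Y_v=\{v\}\cup N^+_{H_s}(v)$. All out-degrees are now $s+1$.

In any red--blue coloring of $H_{s+1}$, some set $Y_v$ is monochromatic by induction, say red. If $Z_v$ contains a red vertex, that vertex is as required. Otherwise $Z_v$ is blue. In that case $v'$ is as required if it is blue, and $v$ is as required if $v'$ is red.

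Now we attach a copy of $H_s$ to every $s$-element subset of a base digraph, as is done with single vertices in \cite{Kreutzer}. Let $T$ be the digraph on $\mathbb{Z}_{3s}$ with arcs from each $i$ to $i+1,\dots,i+2s$. For every $s$-element set $S\subseteq V(T)$, add a new copy $H_S$ of $H_s$ and all arcs from $H_S$ to $S$. Every vertex of the resulting digraph has out-degree $2s$.

In any $3$-coloring, one of the sets $S$ is monochromatic. If its color appears on a vertex of $H_S$, that vertex shares its color with the $s$ vertices of $S$. Otherwise $H_S$ is colored with two colors, and one of its vertices shares its color with all $s$ of its out-neighbors in $H_S$.
\end{proof}

Let $\beta(\delta)$ be the infimum of the numbers $\beta$ such that every digraph of minimum out-degree at least $\delta$ has a $3$-coloring in which each vertex $v$ shares its color with at most $\beta d^+(v)$ out-neighbors. Corollary~\ref{three} and Theorem~\ref{lower} show that, for every $\delta\ge1$,
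\[
\frac12\le\beta(\delta)\le\frac12+\frac{23}{\sqrt\delta}.
\]
The same inequalities hold for lists of size three.

\section{Discussion}

Theorem~\ref{komlos} is needed only for the square-root error. For fixed $m$ and $0<\varepsilon\le1$, the Lov\'{a}sz Local Lemma (see \cite{AS}) already gives Theorem~\ref{main} with error $\varepsilon d^+(v)+C(\varepsilon,m)$, as follows. Keep the levels and the rule for choosing $A(u)$, and color the vertices $u\in V_j$ independently and uniformly from $A(u)$. Let $d_0$ be large in terms of $\varepsilon$ and $m$. Consider a vertex $v$ with $h(v)\ge j$, $d=d^+(v)\ge d_0$, and $n=d_j(v)\ge1$. Let $B_v$ be the event that $n_j(v,x)>n/m+\varepsilon n/2+d^{2/3}$ for some $x\in A(v)$, and put $q_v=\varepsilon^2/(18d)$. Write $w\sim v$ if $B_w$ is another such event and $v,w$ have a common out-neighbor in $V_j$. This defines a dependency graph, and (\ref{column}) gives $\sum_{w\sim v}q_w\le\varepsilon^2n/4$. By Hoeffding's inequality and the bound $1-q_w\ge e^{-2q_w}$,
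\[
\Pr(B_v)\le m\,e^{-2d^{1/3}}e^{-\varepsilon^2n/2}\le q_v\,e^{-\varepsilon^2n/2}\le q_v\prod_{w\sim v}(1-q_w).
\]
This is the hypothesis of the Local Lemma, so some coloring of $V_j$ avoids all the events $B_v$. By (\ref{column}) again, at most $1+\log_4(9d/2)$ levels $j\le h(v)$ meet $N^+(v)$. The total error at $v$ is thus at most $\varepsilon d/2+d^{2/3}(1+\log_4(9d/2))\le\varepsilon d$. Vertices of out-degree below $d_0$ have error at most $d_0$, since admissible colors have nonnegative rank.

For $m\ge3$, the coefficient $1/m$ in Corollary~\ref{odd} matches the lower bound given by small regular tournaments (see \cite{KS}). We do not know whether it remains optimal when all out-degrees are large, that is, whether Theorem~\ref{lower} has an analogue for $2m-1$ colors.

We have not been able to remove the error term, even for large out-degrees. For three colors, condition (\ref{admissible}) reserves exactly half of the uncolored out-neighbors, which leaves no room for rounding. By Theorem~\ref{lower}, such room cannot be created by proving Corollary~\ref{three} with a smaller coefficient. The natural next step is therefore the following special case of the conjecture from \cite{ABG}.

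\begin{conjecture}
There is a constant $\delta$ such that all digraphs of minimum out-degree at least $\delta$ are majority $3$-choosable.
\end{conjecture}

\end{document}
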